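\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{note}{Note}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathcal B}
\newcommand{\Y}{\mathcal Y}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\LARGE\bf Smooth and singular exercise boundaries of the American put in L\'evy models of finite variation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent\textbf{Abstract:} In a form resembling the space-fractional Stefan problem in \cite{RRV}, we write the finite horizon American put as a linear non-local moving boundary problem coupled with an integral condition. We use this form to study whether the exercise boundary is smooth in pure jump models of finite variation. For jumps of order $a\in(0,1)$ the boundary is $C^\infty$ wherever its speed stays away from the drift. Hence it is $C^\infty$ at all positive maturities when the difference of the interest and dividend rates lies outside an explicit window. Inside the window smoothness can fail. In the variance gamma model, and in CGMY models of small order, the second derivative can drop by a factor of exactly four. In the variance gamma model the boundary can also fail to be $C^{1,\alpha}$, for any prescribed $\alpha>0$.}

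\section{Introduction}

We study the early exercise boundary of the American put when the logarithm of the price moves only by a drift and by jumps of finite variation.

Let $r>0$ be the interest rate and $q\ge0$ the dividend rate. Let $X_s=ds+J_s$, where $J_s$ is the sum of the jumps up to time $s$ of a L\'evy process with L\'evy measure $\nu$. The generator of $J$ and the risk neutral drift are
\[
\J u(x)=\int\big(u(x+z)-u(x)\big)\nu(dz),\qquad d=r-q-\int(e^z-1)\nu(dz).
\]
The main example is the CGMY family \cite{CGMY}, with density
\begin{equation}\label{cgmy}
n(z)=\lambda\,|z|^{-1-Y}\big(e^{-Mz}1_{z>0}+e^{-G|z|}1_{z<0}\big),\qquad \lambda,G>0,\quad M>1,\quad 0\le Y<1.
\end{equation}
The case $Y=0$ is the variance gamma model \cite{MCC}. With strike one and time to maturity $t$, the price of the put is the supremum over stopping times
\[
V(t,x)=\sup_{T\le t}\E\,e^{-rT}(1-e^{x+X_T})^+ .
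\]
Exercise is optimal when $x\le b(t)$. Our question is whether $b$ is smooth on $(0,\infty)$.

The answer is positive in the Black--Scholes model \cite{CC}. For diffusions with finitely many jumps, $b$ is $C^1$ \cite{YJB,BX}, and it is $C^\infty$ for regular jump laws \cite{BX}. For general L\'evy processes, Lamberton and Mikou proved that $b$ is continuous \cite{LM1}, and they studied smooth pasting \cite{LM2} and the behaviour at maturity \cite{LM3}. For symmetric kernels and smooth obstacles, the free boundary of the parabolic obstacle problem is $C^{1,\alpha}$ when the order is less than one \cite{RT}. When the order is greater than one it is $C^{1,\alpha}$ \cite{BFR}, and even $C^{2,\alpha}$ \cite{Ku}, near regular points. These results do not cover the put in the models \eqref{cgmy}, for which we know of no published regularity beyond continuity.

Our formulation resembles that of Roscani, Ryszewska and Venturato \cite{RRV}. They transfer a linear non-local problem to a fixed domain, bound the speed of the front by comparison, and exchange the Stefan condition for an equivalent integral condition. The put has the same structure. The function $w(t,y)=(V_x-V+1)(t,b(t)+y)$ satisfies
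\begin{equation}\label{FBP}
\begin{array}{lll}
(i)& w_t=c(t)\,w_y+\J w+r(1-w), & y>0,\ t>0,\\[2pt]
(ii)& w(t,y)=0, & y<0,\ t>0,\\[2pt]
(iii)& \int_0^\infty e^{-y}w(t,y)\,dy=e^{b(t)}, & t>0,
\end{array}
\end{equation}
where $c=d+\dot b$. For \eqref{cgmy} with $Y>0$, the operator $\J$ is built from tempered left and right fractional derivatives of order $Y$. Unlike in \cite{RRV}, the transport term has higher order than the non-local one, so the sign of $c$ matters. We call the situation in which $c$ keeps one sign and stays away from zero the \textbf{non-characteristic case}. Put $d_+=r-q-\int(e^z-1)^+\nu(dz)$. We will see that only this case occurs outside the \textbf{window}
\begin{equation}\label{window}
d_+<0\le d,\qquad\text{that is,}\qquad \int(e^z-1)\nu(dz)\le r-q<\int(e^z-1)^+\nu(dz).
\end{equation}

Section 2 derives \eqref{FBP} and turns the integral condition into a Stefan condition. Section 3 treats the non-characteristic case by energy estimates. Section 4 differentiates the integral condition twice more and finds singularities inside the window.

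The main results are: $(i)$ the $C^\infty$ regularity of $b$ in \textbf{Theorem \ref{smooth}} and \textbf{Corollary \ref{global}}, $(ii)$ a jump of $\ddot b$ in \textbf{Theorem \ref{four}}, and $(iii)$ the failure of $C^{1,\alpha}$ regularity in \textbf{Theorem \ref{vg}}.

\section{Preliminary results}

\subsection{Basics of the model}

We fix $a\in(0,1)$ and write $\bar\nu(y)=\nu(\{|z|>y\})$ and $\psi(\zeta)=\int(1-e^{i\zeta z})\nu(dz)$. Throughout the paper $\nu$ has a density, $\nu((-\infty,0))>0$, and
\begin{equation}\tag{H1}
\int_{|z|>1}(|z|+e^z)\nu(dz)<\infty,\qquad \bar\nu(y)\le Cy^{-a}\quad\text{for }0<y\le1 .
\end{equation}
In Section 3 we also assume that, for some $c_0>0$,
\begin{equation}\tag{H2}
\operatorname{Re}\psi(\zeta)\ge c_0|\zeta|^a\quad\text{for }|\zeta|\ge1 .
\end{equation}
The density \eqref{cgmy} satisfies (H1) for every $a\in(0,1)$ with $a\ge Y$. If $Y>0$, it satisfies (H2) with $a=Y$.

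Assumption (H1) gives $|\psi(\zeta)|\le C|\zeta|^a$ and, for $\rho\le1$ and $a<\sigma\le1$,
\begin{equation}\label{trunc}
\int\min(|z|,\rho)^\sigma\nu(dz)\le C\rho^{\sigma-a}.
\end{equation}
Markov's inequality for the sum of the truncated jumps, followed by a sum over dyadic times, yields for small $\ell$
\begin{equation}\label{small}
\PP\Big(\sup_{s\le\ell}|J_s|\ge\rho\Big)\le C\ell\rho^{-a},\qquad
\PP\big(|J_s|>\ve s\text{ for some }s\le\ell\big)\le C_\ve\ell^{1-a}.
\end{equation}
In particular $J_s=o(s)$ almost surely as $s\to0$.

We use the following known facts; see \cite{LM1}, \cite[Section 2]{LM3} and \cite{PS}. The function $V$ is continuous, nondecreasing in $t$ and convex in $e^x$. For $t>0$ it equals the payoff exactly when $x\le b(t)$, where $b:(0,\infty)\to(-\infty,0)$ is continuous and nonincreasing. The process $e^{-rs}V(t-s,x+X_s)$ is a supermartingale, and it is a martingale up to the optimal time $T=\inf\{s:x+X_s\le b(t-s)\}\wedge t$. Finally, $U=V-1+e^x$ satisfies, in the sense of distributions,
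\begin{equation}\label{Ueq}
U_t-dU_x=H:=\J U-rU-r+qe^x\qquad\text{in }\{x>b(t)\}.
\end{equation}

\subsection{The moving boundary problem and the integral condition}

We set $b(0)=0$ by convention. Let $e_r$ be an independent exponential time with rate $r$, and define
\[
Z_t=\sup_{0\le s\le t\wedge e_r}\big(b(t-s)-X_s\big),\qquad R_t=Z_t-b(t)\ge0 .
\]
The next statement is the case of the put in the representation of Bank, El Karoui and F\"ollmer \cite{BE,BF}. We include a direct proof.

\begin{prop}\label{rep}
For $t>0$ we have $U_x-U=\PP(Z_t\le x)$ for a.e.\ $x$, and
\begin{equation}\label{IC}
U(t,x)=\E(e^{x-Z_t}-1)^+,\qquad \E\,e^{-R_t}=e^{b(t)} .
\end{equation}
\end{prop}

\begin{proof}
Let $T$ be optimal at $(t,x)$ and let $\mathcal E=\{x+X_T\le0\}$. The price with strike $K$ is $KV(t,x-\log K)$. It is at least $\E[e^{-rT}(K-e^{x+X_T});\mathcal E]$, with equality at $K=1$. Hence $V-V_x=\PP(\mathcal E,\ T\le e_r)$ wherever $V_x$ exists. This event lies between $\{Z_t>x\}$ and $\{Z_t\ge x\}$, which proves the first claim. Integration from $b(t)$, where $U=0$, gives the formula for $U$. Since $e^{-x}U\to1$ as $x\to\infty$, we get $\E e^{-Z_t}=1$.
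\end{proof}

The speed of the boundary is bounded by comparing $U_t$ with $U_x$, as in \cite{DS}.

\begin{lemma}\label{lip}
The function $b$ is locally Lipschitz on $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $D_k(t,x)=V(t+k,x)-V(t,x)$. The payoff is Lipschitz, so $0\le D_k\le\E\sup_{s\le k}|X_s|\le Ck$. Let $t>\delta$ and let $T$ be optimal at $(t+k,x)$. If $T\le\delta$, then $D_k(t-T,x+X_T)=0$. Optional stopping at $T\wedge\delta$ therefore gives
\[
D_k(t,x)\le Ck\,\PP(T>\delta)\le Ck\,\PP(Z_{t+k}\le x)/\PP(e_r<\delta).
\]
Thus $U_t\le C_\delta(U_x-U)\le C_\delta U_x$ for $t>\delta$. It follows that $U(t+k,b(t)-C_\delta k)=0$, so $b(t+k)\ge b(t)-C_\delta k$.
\end{proof}

From now on
\[
w(t,y)=\PP(R_t\le y),\qquad p(t)=w(t,0),\qquad \xi(t)=b(t)+dt,\qquad c=\dot\xi\le d .
\]
The number $p(t)$ is the jump of $V_x$ at $b(t)$, so $p(t)=0$ means smooth pasting. We have
\begin{equation}\label{path}
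R_t\le y\iff \Y_s:=y+J_s+\xi(t)-\xi(t-s)\ge0\ \text{ for all }s\le t\wedge e_r .
\end{equation}

Applying $\partial_x-1$ to \eqref{Ueq} gives (\ref{FBP}-$i$), and \eqref{IC} is (\ref{FBP}-$iii$). Here $w_y$ is a finite measure, and $\J w$ and $1-w$ are integrable on $(0,\infty)$, locally uniformly in $t$. Consequently $t\mapsto1-w(t,\cdot)$ is locally Lipschitz in $L^1(0,\infty)$. That is, the law of $R_t$ is locally Lipschitz in the Wasserstein distance. Testing (\ref{FBP}-$i$) with $\phi'$, where $\phi\in C_b^1[0,\infty)$, we obtain for a.e.\ $t$
\begin{equation}\label{mom}
\frac{d}{dt}\E\phi(R_t)=-c(t)\,\E[\phi'(R_t);R_t>0]+\E\,\G\phi(R_t),
\end{equation}
where
\[
\G\phi(y)=\G_0\phi(y)+r(\phi(0)-\phi(y)),\qquad \G_0\phi(y)=\int\big(\phi((y-z)^+)-\phi(y)\big)\nu(dz).
\]

Let $\omega(x)=(e^x-1)^+$ and $F(y)=(\J\omega-r\omega)(-y)+qe^{-y}-r$. By \eqref{trunc}, $F$ is locally $C^{1-a}$ on $\R$. By \eqref{IC},
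\begin{equation}\label{HF}
H(t,b(t)+y)=\E F(R_t-y).
\end{equation}
For $y>0$,
\[
F(y)=\Phi(y)+qe^{-y}-r,\qquad \Phi(y)=\int(e^{z-y}-1)^+\nu(dz),\qquad
N(y):=-F'(y)=e^{-y}\Big(q+\int_y^\infty e^z\nu(dz)\Big).
\]
The function $N$ is nonincreasing, integrable, and $O(y^{-a})$ near zero. Also $F(0)=-d_+$. We define the locally $C^{1-a}$ function
\[
h(t)=H(t,b(t))=\E F(R_t)=\int_0^\infty N(y)w(t,y)\,dy-r .
\]

\begin{prop}\label{stefan}
The integral condition implies the Stefan condition
\begin{equation}\label{SC}
c(t)\,p(t)=-h(t)\qquad\text{for a.e.\ }t .
\end{equation}
Moreover $h\le0$, and for a.e.\ $t$ we have $c(t)>0$ if and only if $h(t)<0$. If $c\ge\ve>0$ a.e.\ on an open interval, then $h<0$ at every point of it.
\end{prop}

\begin{proof}
From the definition of $d$ we compute
\begin{equation}\label{Gexp}
\G(e^{-y})=-de^{-y}-F(y).
\end{equation}
With $\phi=e^{-y}$, formulas \eqref{IC} and \eqref{mom} give $(c-d)e^b=c(e^b-p)-de^b-h$. This is \eqref{SC}.

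Where $b$ is differentiable, the path \eqref{path} with $y=0$ satisfies $\Y_s=c(t)s+o(s)$. So $p(t)=0$ if $c(t)<0$. If $c(t)>0$, then $p(t)>0$, because $e_r$ may be arbitrarily small. This proves the second claim. If $c\ge\ve$ on an interval, \eqref{small} makes the lower bound on $p$ locally uniform, which proves the last one.
\end{proof}

\section{The non-characteristic case}

In this section (H2) holds. We use $\tau=\pm\xi(t)$ as the time variable, so that the unknown speed multiplies only the operator of lower order.

\subsection{Energy estimates for the transformed problem}

Let $\chi=1_{(0,\infty)}$ and $H^\sigma=H^\sigma(\R)$. Multiplication by $\chi$ is bounded on $H^\sigma$ for $|\sigma|<1/2$, and $\J$ maps $H^\sigma$ to $H^{\sigma-a}$. Fix $\theta$ with $0<4\theta<\min(a,1-a)$, and define $p_0$ by $1/p_0=(1+a)/2-2\theta$. Since $1/p_0>a$, the Sobolev embedding gives
\begin{equation}\label{dual}
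\chi N,\ \ \bar\nu(|\cdot|)\in L^{p_0}\subset H^{2\theta-a/2}.
\end{equation}

All norms in $\tau$ are taken on compact subintervals. Let $\Delta$ be the difference in $\tau$ with step $k$. For $\mu>0$ we write $\phi\in\B^\mu(E)$ if $\|\Delta^L\phi\|_{L^2(E)}\le Ck^\mu$ for one, and then for every, integer $L>\mu$. We put $\B^0=L^2$. These are the local Besov spaces $B^\mu_{2,\infty}$, and we use their standard properties \cite{RS}:
\begin{itemize}
\item $\B^\mu\cap L^\infty$ is stable under products and smooth compositions;
\item $\phi_\tau\in\B^\mu$ implies $\phi\in\B^{\mu+1}$;
\item $\B^1\subset C^{1/4}$, and $\bigcap_\mu\B^\mu=C^\infty$.
\end{itemize}

\begin{lemma}\label{energy}
Let $\epsilon=\pm1$, and let $\phi(\tau,y)$ vanish for $y<0$ and solve
\begin{equation}\label{lin}
\phi_\tau+\epsilon\phi_y=\epsilon\gamma(\tau)\delta_0+m(\tau)\,\chi\,[(\J-r)\phi+f].
\end{equation}
Assume that $m>0$, that $\phi,\gamma,m,1/m$ are bounded, that $\phi\in L^\infty(H^{a/2+\theta})$, and that $f=f(y)\in H^{\theta-a/2}$. Suppose that $m,\gamma\in\B^\mu$ and $\phi\in\B^\mu(H^{a/2})$ for some $\mu\ge0$. Then:
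\begin{enumerate}
\item $\phi\in\B^{\mu+\theta}(H^{a/2-\theta})$.
\item If $\epsilon=-1$, then $\gamma\in\B^{\mu+\theta/2}$ and $\phi\in\B^{\mu+\theta/2}(H^{a/2})$.
\item If $\epsilon=1$ and $\gamma\in\B^{\mu+\theta/2}$, then $\phi\in\B^{\mu+\theta/2}(H^{a/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $a/2+\theta<1/2$, we have $\delta_0\in H^{a/2+\theta-1}$. The equation gives $\phi_\tau\in\B^\mu(H^{a/2-1})$, and item 1 follows by interpolation. It also gives $\phi_\tau\in L^\infty(H^{a/2+\theta-1})$, whence
\begin{equation}\label{hold}
\|\Delta\phi\|_{L^\infty(H^{a/2})}\le Ck^\theta .
\end{equation}

Take $L>2\mu+1$, $\Psi=\Delta^L\phi$ and $\Gamma=\Delta^L\gamma$. Then
\[
\Psi_\tau+\epsilon\Psi_y=\epsilon\Gamma\delta_0+\chi[m(\J-r)\Psi+Q],\qquad
Q=f\Delta^Lm+\sum_{j=1}^L\binom Lj\Delta^jm\,(\J-r)\Delta^{L-j}\phi(\cdot+jk).
\]
We claim that
\begin{equation}\label{en}
\frac12\frac d{d\tau}\|\Psi\|_{L^2}^2+m\langle(r-\J)\Psi,\Psi\rangle=\frac\epsilon2\Gamma^2+\langle Q,\Psi\rangle .
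\end{equation}
To see this, mollify in $y$ with an even kernel $\rho_\delta$ and multiply by $\rho_\delta*\Psi$. The only term whose limit is not immediate is $\epsilon\Gamma\langle\Psi,\rho_\delta*\rho_\delta\rangle$. Test the equation for $\Psi$ with $\Sigma_\delta(y)=\int_y^\infty\rho_\delta*\rho_\delta$. We have $\Sigma_\delta(0)=1/2$ and $\chi\Sigma_\delta\to0$ in $H^{a/2}$. Hence $\langle\Psi,\rho_\delta*\rho_\delta\rangle\to\Gamma/2$ in distributions, and also weakly-$*$, because $\Psi$ is bounded. This proves \eqref{en}.

We multiply \eqref{en} by $\eta^2$, where $\eta(\tau)$ is a cut-off function, and integrate. By item 1, the term containing $\eta'$ is $O(k^{2\mu+2\theta})$. The terms of $Q$ containing $\Delta^Lm$ contribute at most
\[
C\|\Delta^Lm\|_{L^2}\big(\|f\|_{H^{\theta-a/2}}+\|\phi\|_{L^\infty(H^{a/2+\theta})}\big)\|\Psi\|_{L^2(H^{a/2-\theta})}\le Ck^{2\mu+\theta}.
\]
For $1\le j<L$ we have $\|\Delta^jm\,\Delta^{L-j}\phi(\cdot+jk)\|_{L^2(H^{a/2})}\le Ck^{\mu+\theta}$. If $j>\mu$, this follows from \eqref{hold}. If $j\le\mu$, it follows from $m\in C^{1/4}$ and $L-j>\mu$. So these terms also contribute $O(k^{2\mu+\theta})$. By (H2),
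\[
c_1\int\eta^2\|\Psi\|^2_{H^{a/2}}\,d\tau-\frac\epsilon2\int\eta^2\Gamma^2\,d\tau\le Ck^{2\mu+\theta},
\]
which gives items 2 and 3.
\end{proof}

\subsection{Initial regularity when $c<0$}

If $c>0$, Lemma \ref{energy} applies to $\chi(w-1)$. If $c<0$, the Stefan condition reads $0=0$, and we have to work with $W=w_y$.

\begin{lemma}\label{inflow}
Suppose that $c\le-\ve<0$ a.e.\ on an open interval $I$. Then, locally in $I$, the density $W$ is bounded and $c=-B/A$, where
\[
A=\int_0^\infty NW\,dy>0,\qquad B=\int_0^\infty N\,\J w\,dy+r\int_0^\infty N\,dy-r^2 .
\]
In the time $\tau=-\xi(t)$, the function $W$ belongs to $L^\infty(H^{a/2+\theta})$ and solves \eqref{lin} with $\epsilon=1$, $f=0$, $m=A/B$ and $\gamma=mA$.
\end{lemma}

\begin{proof}
By Proposition \ref{stefan}, $h=0$ on $I$. Take $\delta>0$ with $[t-2\delta,t]\subset I$.

\emph{Step 1: $w\le Cy$.} Let $T$ be the first time at which $\Y_s<0$. By \eqref{path},
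\[
w(t,y)\le\PP(e_r\le T\wedge\delta)+\PP(T\ge\delta)\le(r+1/\delta)\,\E(T\wedge\delta).
\]
Choose $\rho$ with $\int_0^\rho z\,\nu(dz)\le\ve/2$, and let $J'$ be the sum of the jumps in $(0,\rho]$. The process $y+J'_s-\ve s$ passes below zero at a time $T'$ with $\E T'\le2y/\ve$, by Wald's identity. It dominates $\Y$ on $[0,\delta]$ until the first jump larger than $\rho$. Hence $\E(T\wedge\delta)\le(1+\delta\bar\nu(\rho))\E T'\le Cy$.

\emph{Step 2: $W\le C$.} The strong Markov property at $T\wedge\delta$ gives, for $y\ge0$,
\[
w(t,y+k)-w(t,y)\le\sup_{s\le\delta}w(t-s,k)+\E\big[w(t-\delta,\Y_\delta+k)-w(t-\delta,\Y_\delta)\big]\le Ck .
\]
Here we used Step 1 and the fact that $J_\delta$ has a bounded density, by (H2).

\emph{Step 3: the speed.} By (\ref{FBP}-$i$), $w$ is now Lipschitz in both variables. Differentiating $\int Nw=r$ gives $cA+B=0$. The identity $\int Nw=r$ also shows that $R_t$ charges $\{N>0\}$, so $A>0$. We have $A=\int w\,(-dN)$ and $|w(t+k,y)-w(t,y)|\le C\min(k,y)$. Thus the increment of $A$ is at most $C\int_0^kN\le Ck^{1-a}$. By \eqref{trunc}, the increment of $\J w$, and hence that of $B$, is $O(k^{1-a})$ too. Therefore $m$ and $\gamma$ are $C^{1-a}$.

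\emph{Step 4: the equation for $W$.} On the whole line, $w_t-cW=(\J-r)w+r\chi-(1-\chi)\J w$. For $y<0$ the derivative of $\J w$ is $\int W(y+z)\nu(dz)\le C\bar\nu(|y|)$. Call this function $S$, extended by zero to $y>0$. Since $F=N-\nu((\cdot,\infty))-r$ on $(0,\infty)$ and $h=0$, we have $r+\J w(t,0)=A$. Differentiation in $y$ yields
\[
W_\tau+W_y=\gamma\delta_0+m[(\J-r)W-S].
\]
Apply Duhamel's formula over $[\tau-\delta,\tau]$ in the Fourier variable $\zeta$. The propagator is $e^{-i\zeta s}P(s)$, where $P(s)=\exp(-(r+\psi)\int_{\tau-s}^\tau m)$ and $|P(s)|\le Ce^{-c_1s|\zeta|^a}$. The initial term lies in every $H^\sigma$. By \eqref{dual}, the term with $S$ has $H^{a/2+\theta}$ norm at most $C\int_0^\delta s^{-(a-\theta)/a}ds<\infty$.

The remaining term is $\int_0^\delta e^{-i\zeta s}\gamma(\tau-s)P(s)\,ds$. For large $|\zeta|$, a shift of $s$ by $\pi/|\zeta|$ changes the sign of $e^{-i\zeta s}$ and changes $\gamma P$ by at most $C|\zeta|^{a-1}e^{-c_1s|\zeta|^a}$. So this term is $O(1/|\zeta|)$, and $W\in L^\infty(H^{a/2+\theta})$. Now $\chi\J W$ is well defined and equals $\J W-S$.
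\end{proof}

\subsection{Smoothness of the free boundary}

\begin{theo}\label{smooth}
Assume (H1) and (H2). Let $I\subset(0,\infty)$ be an open interval and let $\ve>0$. If $d+\dot b\ge\ve$ a.e.\ in $I$, or if $d+\dot b\le-\ve$ a.e.\ in $I$, then $b\in C^\infty(I)$.
\end{theo}

\begin{proof}
\emph{Case 1: $c\ge\ve$.} Put $\tau=\xi(t)$, $m=1/c$ and $\phi=\chi(w-1)$. By (\ref{FBP}-$i$), $\phi$ solves \eqref{lin} with $\epsilon=-1$, $\gamma=p-1$ and $f=\J\chi$. We have $|f|\le\bar\nu(|\cdot|)$, so \eqref{dual} applies to $f$. Since $\phi$ is bounded in $L^1\cap BV$, it lies in $L^\infty(H^\sigma)$ for all $\sigma<1/2$. Thus the hypotheses of Lemma \ref{energy} hold with $\mu=0$.

Suppose that they hold for some $\mu$. By item 2, $\gamma$ and $\phi$ gain $\theta/2$ derivatives in $\tau$. So does $h$, which by \eqref{dual} is a continuous affine functional of $\phi$. By Proposition \ref{stefan}, $h<0$ and $m=(1+\gamma)/(-h)$. Hence $m\in\B^{\mu+\theta/2}$, and the hypotheses hold with $\mu+\theta/2$.

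\emph{Case 2: $c\le-\ve$.} By Lemma \ref{inflow}, the hypotheses of Lemma \ref{energy} hold for $\phi=W$ with $\mu=0$. The multiplier $\psi(\zeta)/\zeta$ is bounded, so $\|\J w\|_{H^\sigma}\le C\|W\|_{H^\sigma}$. By \eqref{dual}, $A$ and $B$ are continuous affine functionals of $W\in H^{a/2-\theta}$. They are locally bounded away from zero.

If the hypotheses hold for some $\mu$, item 1 gives $A,B\in\B^{\mu+\theta}$. Then $m,\gamma\in\B^{\mu+\theta}$, and item 3 gives the hypotheses with $\mu+\theta/2$.

In both cases $m=dt/d\tau$ is smooth and positive. Hence $\xi$ and $b$ are smooth functions of $t$.
\end{proof}

\begin{coro}\label{global}
Assume (H1) and (H2). If $d<0$ or $d_+\ge0$, then $b\in C^\infty(0,\infty)$. In particular this holds outside the window \eqref{window} in every CGMY model with $0<Y<1$.
\end{coro}

\begin{proof}
If $d<0$, then $c\le d<0$. Let $d_+\ge0$. Either $F=-r$ on $[0,\infty)$, or $F(y)<F(0)\le0$ for $y>0$. Since $\E e^{-R_t}=e^{b(t)}<1$, we have $\PP(R_t>0)>0$. In both cases $h(t)<0$ for all $t>0$, and \eqref{SC} gives $c\ge-h$.
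\end{proof}

\section{Singularities inside the window}

In this section $\nu$ is given by \eqref{cgmy}, and we fix $a$ with $Y<a<1/5$. Assumption (H2) is not used.

\subsection{Further integral identities}

By \eqref{trunc}, $\G$ maps $C_b^\sigma[0,\infty)$ to $C_b^{\sigma-a}[0,\infty)$ for $a<\sigma<1$. So $F_1=\G F$ belongs to $C_b^{1-2a}$ and $F_2=\G F_1$ belongs to $C_b^{1-3a}$. We put
\[
A(t)=\E[N(R_t);R_t>0]\in[0,\infty],\qquad B(t)=\E F_1(R_t),\qquad D(t)=\E F_2(R_t).
\]
The functions $B$ and $D$ are continuous, and the notation agrees with Lemma \ref{inflow}.

\begin{lemma}\label{approx}
Let $t'=t+\ell$ and $\Lambda=\int_t^{t'}|c|\le1$. Then
\begin{align}
\Big|h(t')-h(t)-\int_t^{t'}B\Big|&\le C(\Lambda^{1-a}+\ell\Lambda^{1-2a}),\label{ah}\\
\Big|B(t')-B(t)-\int_t^{t'}D\Big|&\le C(\Lambda^{1-2a}+\ell\Lambda^{1-3a}).\label{aB}
\end{align}
The constant is locally uniform in $(r,q)$.
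\end{lemma}

\begin{proof}
Let $\phi\in C_b^\sigma$, and let $\phi_\rho$ be a mollification at scale $\rho\le1$. Then $|\phi-\phi_\rho|\le C\rho^\sigma$ and $|\phi_\rho'|\le C\rho^{\sigma-1}$. By \eqref{trunc}, $|\G(\phi-\phi_\rho)|\le C\rho^{\sigma-a}$. Apply \eqref{mom} to $\phi_\rho$ with $\rho=\Lambda$ (or $\rho\to0$ if $\Lambda=0$), for $\phi=F$ and $\phi=F_1$.
\end{proof}

Let $F^\rho$ equal $F$ on $[\rho,\infty)$ and be affine with slope $-N(\rho)$ on $(-\infty,\rho]$. Put $N^\rho=-(F^\rho)'$ and $A^\rho=\E[N^\rho(R_t);R_t>0]$. As in the last proof, \eqref{mom} gives
\begin{equation}\label{rho}
\frac d{dt}\E F^\rho(R_t)=cA^\rho+B+O(\rho^{1-2a}).
\end{equation}

\begin{lemma}\label{hdot}
The function $h$ is locally absolutely continuous and $\dot h=cA+B$, where $cA=0$ if $c=0$. Almost everywhere on $\{h=0\}$ we have $|c|A=B\ge0$. If $h(t)=0$ and $t'>t$, then $\int_t^{t'}|c|A\le\int_t^{t'}|B|$.
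\end{lemma}

\begin{proof}
On each component of $\{h<0\}\cap(t,t')$ we have $c>0$ a.e. There \eqref{rho} and monotone convergence give $\dot h=cA+B$. Summing over the components, we find
\[
\int_t^{t'}c^+A\le|h(t)|+\int_{(t,t')\cap\{h<0\}}|B| .
\]
Now \eqref{rho} on $(t,t')$ shows that $c^-A$ is integrable as well, and we may let $\rho\to0$. Finally, $\dot h=0$ and $c\le0$ a.e.\ on $\{h=0\}$.
\end{proof}

If $d_+\le0$, the strictly decreasing function $F$ has a unique zero $y_0\in[0,\infty)$. The limit $b(0+)=-y_0$ is known \cite{LM1}. We need it uniformly in the parameters.

\begin{lemma}\label{start}
As $t\to0$, we have $b(t)\to-y_0$ and $R_t\to y_0$ in probability, uniformly for $(r,q)$ in compact subsets of $\{r>0,\ q\ge0,\ d_+\le0\}$.
\end{lemma}

\begin{proof}
On $\{e_r>t\}$ we have $|Z_t|\le\sup_{s\le t}|X_s|$. So $Z_t\to0$ in probability and $h(t)=F(-b(t))+o(1)$, uniformly. Fix $\eta>0$ and let $t$ be small. If $-b(t)<y_0-\eta$, then $h(t)>0$, which is impossible. If $-b(t)>y_0+\eta$, then near $t$ the function $-h$ is bounded below while $p=o(1)$. This contradicts $-h=cp\le|d|p$.
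\end{proof}

\subsection{A jump of the second derivative}

We first choose the parameters.

\begin{lemma}\label{param}
Fix $\lambda,G,Y$ and $r$. For every large $M$ there is $q_0>0$ such that $y_0>0$, $F_1(y_0)=0$ and $F_2(y_0)<0$ at $q=q_0$, while $F_1(y_0)>0$ for $q$ slightly larger than $q_0$.
\end{lemma}

\begin{proof}
Let $\Phi_0=\Phi(0)$, which is of order $M^{Y-1}$. Let $\Phi_-=\int_{z<0}(1-e^z)\nu(dz)$, which does not depend on $M$. Then $d=r-q-\Phi_0+\Phi_-$. We let $q$ vary so that $d\in[0,2\Phi_0]$. As $M\to\infty$ we get $y_0\to\log(1+\Phi_-/r)$, so $y_0\ge3\eta$ for a fixed $\eta>0$.

Write $\approx$ for equality up to terms that are exponentially small in $M$. On $[\eta,\infty)$ we have $\Phi,\Phi',\Phi'',n\approx0$, and also $\nu((\eta,\infty))\approx0$. Split the integral defining $\G_0$ at $z=\eta$. This shows that $\G_0\Phi$ and its derivative are $\approx0$ on $[2\eta,\infty)$. Since $\G_0\Phi$ is bounded uniformly in $M$, the same splitting gives $\G_0^2\Phi(y_0)\approx0$. Hence
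\[
\G\Phi(y_0)\approx r\Phi_0,\qquad \G^2\Phi(y_0)\approx r\G_0\Phi(0)-r^2\Phi_0,\qquad qe^{-y_0}\approx r .
\]
Here $\G_0\Phi(0)\le0$, because $\Phi$ is decreasing. By \eqref{Gexp},
\[
F_1=\G\Phi-q(de^{-y}+F),\qquad F_2=\G^2\Phi+qd(de^{-y}+F)-qF_1 .
\]
So $F_1(y_0)\approx r(\Phi_0-d)$, which is positive at $d=0$ and negative at $d=2\Phi_0$. Let $q_0$ correspond to the smallest $d\ge0$ at which $F_1(y_0)$ vanishes. There $F_2(y_0)\le-r^2\Phi_0+4r\Phi_0^2$ up to an exponentially small term, and this is negative for large $M$.
\end{proof}

\begin{theo}\label{four}
Let $0\le Y<1/5$ and $\lambda,G,r>0$. For every large $M$ there is an open interval of dividend rates $q$ with the following property. There exist $t_*>0$ and $\kappa>0$ such that
\[
b(t)=b(t_*)-d\,(t-t_*)+o\big((t-t_*)^2\big)+
\begin{cases}\kappa\,(t-t_*)^2,& t\uparrow t_*,\\[2pt] \frac{\kappa}{4}\,(t-t_*)^2,& t\downarrow t_*.\end{cases}
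\]
In particular, $b$ is not twice differentiable at $t_*$.
\end{theo}

\begin{proof}
Take $M$ and $q_0$ from Lemma \ref{param}. By Lemma \ref{start} there are $t_1,c_1>0$, independent of $q$ near $q_0$, such that $A\ge c_1$ and $D\le-c_1$ on $(0,t_1]$, and $\int_0^{t_1}|c|\le1$. Moreover $h(0+)=0$. For $q$ slightly larger than $q_0$, the number $\ve=B(0+)=F_1(y_0)$ is positive and as small as we wish.

\emph{Step 1: the time $t_*$.} As long as $B>0$, Lemma \ref{hdot} shows that $h$ increases on every component of $\{h<0\}$. So there is no such component, and $h=0$, $c\le0$ and $|c|\le B/c_1$. While $0<B\le2\ve$ and $t\le2\ve/c_1$, estimate \eqref{aB} gives
\[
B(t)\le\ve-c_1t+C\ve^{2-4a}.
\]
For small $\ve$ it follows that $B$ has a first zero $t_*<2\ve/c_1<t_1$. By \eqref{ah}, $\xi$ is not constant on any subinterval of $(0,t_*)$, so it is strictly decreasing there. From now on $q$ is fixed, and we write $\xi_*=\xi(t_*)$ and $D_*=D(t_*)<0$.

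\emph{Step 2: first bounds.} Let $\ell=|t-t_*|$ be small, and let $\bar B$ be the supremum of $|B|$ between $t_*$ and $t$. By Lemma \ref{hdot}, the integral $\Lambda$ of $|c|$ over this interval is at most $\ell\bar B/c_1$. By \eqref{aB}, $\bar B\le C\ell+C(\ell\bar B)^{1-2a}$. Since $a<1/4$, this forces $\bar B\le C\ell$. Using \eqref{aB} again, we obtain
\begin{equation}\label{Bexp}
\Lambda\le C\ell^2,\qquad B(t)=D_*(t-t_*)+o(\ell).
\end{equation}
So $B<0$ just after $t_*$. By Lemma \ref{hdot}, $h<0$ a.e.\ there, and $\xi$ is strictly increasing. Before $t_*$ we have $h=0$, so \eqref{ah} and \eqref{Bexp} give, for small $s$ and some $c_2>0$,
\begin{equation}\label{low}
\xi(t_*-s)-\xi_*\ge c_2s^{2/(1-a)} .
\end{equation}

\emph{Step 3: the mass near the boundary.} Let $\sigma=(1-3a)/2$, and note that $\sigma>a$. We claim that
\begin{equation}\label{conc}
\PP(R_t\le y)\le Cy^\sigma\qquad\text{for small }y>0\text{ with }y\ge(t-t_*)^2 .
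\end{equation}
Take $s=Ky^{(1-a)/2}$ with $K$ large. By \eqref{Bexp} and \eqref{low}, $\xi(t_*-s)-\xi(t)\ge2y$. Also $s'=t-t_*+s\in[0,2s]$. By \eqref{path}, $R_t\le y$ implies $e_r\le s'$ or $J_{s'}\ge y$. By \eqref{small} this has probability at most $Csy^{-a}$, which proves \eqref{conc}. In particular $A_*=A(t_*)$ is finite.

\emph{Step 4: an expansion of $H$.} Put $\kappa=-D_*/(2A_*)>0$. We claim that, for every fixed $K$, as $\ell\to0$,
\begin{equation}\label{Hexp}
H(t,x)=A_*\big(x+dt-\xi_*-\kappa(t-t_*)^2\big)+o(\ell^2),
\end{equation}
uniformly for $|t-t_*|\le\ell$ and $|x+dt-\xi_*|\le K\ell^2$.

Let $y=x-b(t)$. By \eqref{Bexp} we can choose $\rho=K'\ell^2$, with a fixed $K'\ge1$, so that $2|y|\le\rho$. On $[-\rho,\infty)$ we have $|F-F^\rho|\le C\rho^{1-a}1_{[-\rho,\rho]}$. So, by \eqref{conc}, replacing $F$ by $F^\rho$ in \eqref{HF} costs $O(\rho^{1-a+\sigma})=o(\ell^2)$. For the same reason $\E F^\rho(R_{t_*})=o(\ell^2)$.

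For $|y'|\le\rho/2$ and $R_t<1$ we have $N^\rho(R_t-y')\le C\max(R_t,\rho)^{-a}$. By \eqref{conc} and a dyadic sum, the event $\{R_t<\eta\}$ contributes at most $C\eta^{\sigma-a}$ to its expectation when $\rho\le\eta$. By the continuity of the law of $R_t$, both $\E N^\rho(R_t-y')$ and $A^\rho(t)$ therefore tend to $A_*$, uniformly. With \eqref{rho} and \eqref{Bexp} we get
\[
\E F^\rho(R_t-y)=\E F^\rho(R_t)+A_*y+o(\ell^2)
=A_*\big(\xi(t)-\xi_*+y\big)+\tfrac12D_*(t-t_*)^2+o(\ell^2).
\]
Since $\xi(t)+y=x+dt$, this is \eqref{Hexp}.

\emph{Step 5: conclusion.} For $t<t_*$ we have $H(t,b(t))=0$. So \eqref{Hexp} gives $\xi(t)-\xi_*=\kappa(t-t_*)^2(1+o(1))$, which is the first expansion.

Now let $t=t_*+\ell$, and define $s>0$ by $\xi(t_*-s)=\xi(t)$. Then $s\le C\ell$ and $\xi(t)-\xi_*=\kappa s^2+o(\ell^2)$. The open segment $\{(t',\xi(t)-dt'):t_*-s<t'<t\}$ lies in the continuation region, and $U$ vanishes at both of its ends. Since $H$ is continuous, we may integrate \eqref{Ueq} along it:
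\[
0=A_*\kappa\int_{-s}^{\ell}(s^2-u^2)\,du+o(\ell^3)=\frac{A_*\kappa}3(\ell+s)^2(2s-\ell)+o(\ell^3).
\]
Hence $s=\ell/2+o(\ell)$ and $\xi(t)-\xi_*=\kappa\ell^2/4+o(\ell^2)$.
\end{proof}

\begin{note}
The singularity marks the loss of smooth pasting. Indeed, $p(t)=0$ for a.e.\ $t<t_*$, and $p(t)>0$ for a.e.\ $t$ just after $t_*$. The elementary computation in Step 5 is the one familiar from the onset of stick--slip motion in dry friction.
\end{note}

\subsection{The variance gamma model}

When $Y=0$, the jumps smooth the kink of the payoff only by a finite amount. The kink travels along $x=-dt$ and is felt when it meets the boundary. This happens for all jump parameters, with or without dividends.

\begin{theo}\label{vg}
Let $Y=0$, let $\lambda,G>0$, $M>1$, $q\ge0$ and $\alpha\in(0,1)$, and put $r_0=q+\Phi(0)$. If $r<r_0$ is close enough to $r_0$, then $b$ is not $C^{1,\alpha}$ in any neighbourhood of the first time $t_0>0$ at which $b(t_0)=-dt_0$.
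\end{theo}

\begin{proof}
Choose $a$ so small that $1-a>\alpha$ and $(1+\alpha)(1-a)>1$. At $r=r_0$ we have $y_0=0$ and $F_1(0)=\int_{z<0}(F(-z)-F(0))\nu(dz)<0$. By Lemma \ref{start} there are $t_1,c_1>0$ such that $B\le-c_1$ on $(0,t_1]$ for all $r<r_0$ near $r_0$. By Lemma \ref{hdot}, $c>0$ a.e.\ on this interval. So $\xi$ increases from $\xi(0+)=-y_0<0$.

As long as $\xi\le0$, \eqref{SC} and \eqref{ah} give $c\ge-h\ge c_1t-Cy_0^{1-2a}$. Hence $\xi$ reaches zero at a time $t_0$, and $t_0\to0$ as $r\to r_0$. Fix $r$ so that $t_0<t_1$ and $2\lambda t_0<\alpha$, and suppose that $b$ is $C^{1,\alpha}$ near $t_0$.

We first show that $c_*:=c(t_0)>0$. Otherwise $c_*=0$, so $h(t_0)=0$ by \eqref{SC}. The integral of $|c|$ over $(t_0-\ell,t_0)$ is then $O(\ell^{1+\alpha})$, and \eqref{ah} gives $0\le-h(t_0-\ell)\le-c_1\ell+o(\ell)$, which is absurd. Thus $c_*>0$, and near $t_0$ the function $p=-h/c$ agrees a.e.\ with a $C^\alpha$ function.

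Let $\ell$ be small. Choose $t'<t_0<t$ outside the exceptional null set, both at distance between $\ell$ and $2\ell$ from $t_0$. Then $\xi(t)\ge c_*\ell/2$ and $\xi(t')\le-c_*\ell/2$. Put $y_1=-\xi(t')+c_*\ell/4$.

By \eqref{small}, with probability at least $1-C\ell^{1-a}$ we have $e_r>t-t'$ and $|J_s|\le c_*s/16$ for all $s\le t-t'$. On this event the path \eqref{path} with $y=0$ stays nonnegative up to time $t-t'$, and $\Y_{t-t'}\ge y_1$. By the Markov property,
\[
p(t)-p(t')\ge\PP(0<R_{t'}\le y_1)-C\ell^{1-a}.
\]
Recall that $\xi(0)=0$ by convention and that $\xi<0$ on $(0,t']$. So $0<R_{t'}\le y_1$ whenever $e_r>t'$ and the total variation of $J$ on $[0,t']$ is at most $c_*\ell/4$. This variation is the sum of two independent gamma variables with shape $\lambda t'$. Therefore
\[
p(t)-p(t')\ge c_2\ell^{2\lambda t_0}-C\ell^{1-a}
\]
for some $c_2>0$. As $\ell\to0$ this contradicts $|p(t)-p(t')|\le C\ell^\alpha$.
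\end{proof}

\section{Conclusions}

We have treated the American put as a one-phase non-local Stefan problem with an integral condition. For jumps of order $a\in(0,1)$, the exercise boundary is $C^\infty$ in the non-characteristic case, and hence everywhere when $r-q$ is outside the window \eqref{window}. Inside the window it is not smooth in general, already in the variance gamma and CGMY models.

Some questions are not answered here. The proof of Theorem \ref{four} covers $Y<1/5$ only. A formal scaling argument suggests that the ratio four persists for $Y<1/2$, but we have not proved this, and we do not know the regularity at a characteristic time for $Y\ge1/5$. The borderline case $d=0$ and the smoothness of the variance gamma boundary outside the window also remain open.

\begin{thebibliography}{99}\small
\bibitem{BE} P. Bank, N. El Karoui. A stochastic representation theorem with applications to optimization and obstacle problems. \emph{Ann. Probab.} 32 (2004).
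\bibitem{BF} P. Bank, H. F\"ollmer. American options, multi-armed bandits, and optimal consumption plans: a unifying view. In \emph{Paris-Princeton Lectures on Mathematical Finance 2002}, Springer, 2003.
\bibitem{BFR} B. Barrios, A. Figalli, X. Ros-Oton. Free boundary regularity in the parabolic fractional obstacle problem. \emph{Comm. Pure Appl. Math.} 71 (2018).
\bibitem{BX} E. Bayraktar, H. Xing. Analysis of the optimal exercise boundary of American options for jump diffusions. \emph{SIAM J. Math. Anal.} 41 (2009), 825--860.
\bibitem{CGMY} P. Carr, H. Geman, D. Madan, M. Yor. The fine structure of asset returns: an empirical investigation. \emph{J. Business} 75 (2002).
\bibitem{CC} X. Chen, J. Chadam. A mathematical analysis of the optimal exercise boundary for American put options. \emph{SIAM J. Math. Anal.} 38 (2007).
\bibitem{DS} T. De Angelis, G. Stabile. On Lipschitz continuous optimal stopping boundaries. \emph{SIAM J. Control Optim.} 57 (2019).
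\bibitem{Ku} T. Kukuljan. $C^{2,\alpha}$ regularity of free boundaries in parabolic non-local obstacle problems. arXiv:2203.04055.
\bibitem{LM1} D. Lamberton, M. Mikou. The critical price for the American put in an exponential L\'evy model. \emph{Finance Stoch.} 12 (2008), 561--581.
\bibitem{LM2} D. Lamberton, M. Mikou. The smooth-fit property in an exponential L\'evy model. \emph{J. Appl. Probab.} 49 (2012).
\bibitem{LM3} D. Lamberton, M. Mikou. Exercise boundary of the American put near maturity in an exponential L\'evy model. \emph{Finance Stoch.} 17 (2013); arXiv:1105.0284.
\bibitem{MCC} D. Madan, P. Carr, E. Chang. The variance gamma process and option pricing. \emph{European Finance Review} 2 (1998).
\bibitem{PS} G. Peskir, A. Shiryaev. \emph{Optimal Stopping and Free-Boundary Problems}. Birkh\"auser, 2006.
\bibitem{RT} X. Ros-Oton, C. Torres-Latorre. Optimal regularity for supercritical parabolic obstacle problems. arXiv:2108.12339.
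\bibitem{RRV} S. Roscani, K. Ryszewska, L. Venturato. A one-phase space-fractional Stefan problem with no liquid initial domain. arXiv:2111.06690.
\bibitem{RS} T. Runst, W. Sickel. \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter, 1996.
\bibitem{YJB} C. Yang, L. Jiang, B. Bian. Free boundary and American options in a jump-diffusion model. \emph{European J. Appl. Math.} 17 (2006), 95--127.
\end{thebibliography}

\end{document}
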